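# Cones Dominate the Coloured Boulatov Model: Transition Amplitudes for Boundaries of Arbitrary Genus

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the large $N$ behaviour of the transition amplitudes of the coloured Boulatov model for a connected boundary of any genus $g$. We allow all bulk and boundary singularities and keep the sharp spin cutoff throughout. The leading graphs are exactly those which root back to the cone over the boundary. All other graphs are suppressed by $N^{-3}$ if $g=0$ and by $N^{-1}$ if $g\geq1$, and these exponents are optimal for $g\leq2$. In positive genus, no manifold contributes at leading order. Order by order in the coupling, the normalized transition amplitude tends to the average of the boundary state over the moduli space of flat $\mathrm{SU}(2)$ connections.

## Introduction

A sum over topologies in quantum gravity raises two questions: which bulk dominates for a given boundary, and which theory does it induce on that boundary? Both can be posed precisely in the coloured Boulatov model [1, 2], whose Feynman graphs are dual to three-dimensional pseudomanifolds and carry Ponzano–Regge amplitudes with a spin cutoff $N$.

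For closed graphs, Gurau's $1/N$ expansion is dominated by spheres [3], and Carrozza and Oriti showed that singular vertices are suppressed [4]. With a heat kernel cutoff, Bonzom and Smerlak expressed degrees of divergence through twisted cohomology, assuming that singular connections can be neglected [5]. The melonic amplitudes were evaluated in [6].

Boundaries were studied by Goeller, Oriti and Schmid [7]. For a spherical boundary, they found that graphs without boundary singularities contribute multiples of the spin network evaluation, and that one class of $3$-balls dominates *among manifolds*. They left open whether this dominance survives the inclusion of pseudomanifolds, and what replaces it for the torus and in higher genus.

We answer both questions. In every genus, the dominant graphs among *all* Feynman graphs are those which root back to the cone over the boundary. For the sphere, this removes the restriction to manifolds while keeping the gap of [7]. In positive genus the cone is singular, so a pseudomanifold dominates all manifolds, including the handlebodies. The induced boundary theory is two-dimensional BF theory.

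The arguments of [7] treat the truncated delta function as an exact one. This is not valid at finite $N$ (Remark 5.3(d)), and the truncated function oscillates, so positivity is also unavailable. We use instead the vertex orderings and operator norms of Magnen, Noui, Rivasseau and Smerlak [8] and of Ben Geloun, Magnen and Rivasseau [9]. Those works bound an amplitude by its number of vertices. To detect the boundary genus and identify the leading graphs, we add a structure theorem for orderings, a decomposition into spin scales and an approximate homotopy invariance.

Section 1 fixes the notation. Section 2 proves the structure theorem, and Section 3 derives the bounds. Section 4 evaluates the leading graphs. The main result, Theorem 5.1, follows in Section 5. A face count is deferred to Appendix A.

## 1 The Model and its Boundary Amplitudes

### 1.1 Graphs and Amplitudes

Fix a connected closed coloured graph $\gamma$ with colours $1,2,3$ and $2k$ vertices. It represents a surface $\Sigma$ of genus $g$ and has $k+2-2g$ faces. Let $\mathcal G$ be a connected open $(3+1)$-coloured graph, that is, a bipartite graph with one edge of each colour $0,1,2,3$ at each internal vertex. We assume that its external legs have colour $0$ and that $\partial\mathcal G=\gamma$.

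We amputate the legs and call the $2k$ vertices which carried them *ports*. Let $e$ be the number of remaining edges of colour $0$, so that there are $2e$ other vertices.

A *face* is a connected component spanned by two colours. It is either a cycle, called *internal*, or a path of colours $0i$ between ports, called *open*. The open faces correspond to the edges of $\gamma$. We write $\mathcal F$ for the set of internal faces and $\mathcal C$ for the $2$-complex obtained by attaching a disk to each of them. A *bubble* is a component spanned by three colours. It is *closed* if it contains no open face, and then it represents a closed surface.

Let $\rho_j$ be the spin $j$ representation on $V_j$, with character $\chi_j$ and dimension $d_j=2j+1$. For $N\in\mathbb N/2$, put
$$\delta^N=\sum_{j\le N}d_j\chi_j,\qquad D=\delta^N(\mathbb 1)\asymp N^3,\qquad \zeta_g=\sum_{j\le N}d_j^{2-2g}.$$
Then
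$$\zeta_g\asymp DN^{-\ell(g)},\qquad \ell(g):=\min(2g,3).\tag{1.1}$$

Let $\psi$ be a spin network function on $\gamma$. Once $N$ exceeds its spins, the boundary integrals in the amplitudes of [7, §3.1] can be performed exactly. They give
$$\mathcal A_{\mathcal G}[\psi]=\Big(\frac{\lambda\bar\lambda}{D}\Big)^{k+e}Z_{\mathcal G}[\psi],\qquad Z_{\mathcal G}[\psi]=\int\mathrm dh\;\psi\prod_{f\in\mathcal F}\delta^N(H_f).\tag{1.2}$$
Here there is one Haar integral per edge, $H_f$ is the holonomy around $f$, and $\psi$ is evaluated on the holonomies along the open faces. We take the expansion
$$\langle\mathcal Z|\psi\rangle=\sum_{\partial\mathcal G=\gamma}\frac{\mathcal A_{\mathcal G}[\psi]}{\mathrm{sym}(\mathcal G)}\tag{1.3}$$
of [7] as the definition of the transition amplitude. It is a formal power series in $\lambda\bar\lambda$, with finitely many graphs at each order. Constants below may depend on the graph and the observable, but never on $N$.

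### 1.2 Conical Graphs

The only graph with $e=0$ is the *smallest matching graph*, a copy of $\gamma$ with a leg at each vertex. It represents the cone over $\Sigma$.

We use the following combinatorial facts about the rooting procedure of [7, §3.2]. Each step contracts an internal proper $1$-dipole, which lowers $e$ by one and removes one spherical closed bubble. It preserves $\gamma$, the topology of the other bubbles and the topology of the pseudomanifold. The procedure removes all spherical closed bubbles, except that at least one $123$-bubble remains.

**Definition 1.1 (Conical Graphs).** We call $\mathcal G$ *conical* if it has $e+1$ closed bubbles and all of them are spheres, except possibly one of colours $123$.

**Lemma 1.2.** *A graph is conical if and only if it roots back to the smallest matching graph. It then represents the cone over $\Sigma$ and has a $123$-bubble $\beta$ of genus $g$. The natural maps $\pi_1(\Sigma)\to\pi_1(\mathcal C)\leftarrow\pi_1(\beta)$ are isomorphisms.*

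*Proof.* Rooting a conical graph takes $e$ steps and so ends at $e=0$. Conversely, the smallest matching graph has one closed bubble, of genus $g$, and each inverse step adds a sphere.

The pseudomanifold with its boundary and vertices removed deformation retracts onto $\mathcal C$. Removing the boundary or regular interior points does not change $\pi_1$. This settles $g=0$. For $g\ge1$, the apex is the vertex with link $\beta$. Its complement is $\Sigma\times(0,1]$, into which both the boundary and the link include as homotopy equivalences. ∎

### 1.3 Irreducible Components

A bridge has colour $0$ and lies on no internal face. Cutting all bridges into pairs of legs gives the *irreducible components* $\mathcal G_a$. The graph $\gamma$ is the connected sum of their boundaries along a tree. Hence these boundaries are connected, and
$$g=\sum_a g_a,\qquad e+1=\sum_a(e_a+1).\tag{1.4}$$
The internal faces and closed bubbles of $\mathcal G$ are those of its components.

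An irreducible graph is $2$-connected. Indeed, at any vertex the edges of colours $1,2,3$ lie pairwise on cycles, and the $0$-edge, if present, lies on a cycle with one of them.

## 2 Orderings of Open Coloured Graphs

### 2.1 Orderings and Defects

An *ordering from $s$ to $t$* of a graph $K$ is a total order of its vertices, with $s$ first and $t$ last, in which every other vertex has an earlier and a later neighbour [10]. Suppose that $K$ is $2$-connected after adding an edge $st$. We need two standard facts.

- **(O1)** Every ordering of a subgraph from $s$ to $t$ extends to $K$. To extend it, take a path with distinct ends in the subgraph and interior outside it, and insert its interior just after the earlier end. Starting from an $s$–$t$ path shows that orderings exist.
- **(O2)** Suppose that $K-x$ is partitioned into connected sets $A\ni s$ and $B\ni t$, both adjacent to $x$. Then some ordering lists $A$, then $x$, then $B$. To order $A$, contract $B\cup\{x\}$ and apply (O1). Order $B$ symmetrically.

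For an irreducible $\mathcal G$, we always require $s$ and $t$ to be ports, and we direct edges from earlier to later vertices. A face is *extremal* at $v$ if its two edges at $v$ are both incoming or both outgoing. An internal face $f$ has $m_f\ge1$ local minima and equally many local maxima.

**Definition 2.1 (Full Vertices and Defects).** A vertex is *full* if three internal faces are extremal at it. A *defect* is a vertex which is neither a port nor full.

Thus a defect either is *balanced*, with two incoming and two outgoing edges, or has an extremal open face. The only full ports are $s$ and $t$, so
$$\#\{\text{full vertices}\}=2e+2-\#\{\text{defects}\}.\tag{2.1}$$

### 2.2 Ladder Graphs

A *melon* is a pair of vertices joined by three edges. It can be inserted on any edge of the fourth colour.

**Definition 2.2 (Ladder Graphs).** Consider an irreducible graph in which every non-port vertex lies on exactly one open face, and its two edges off that face form a double edge, called a *rung*. A *ladder graph* is obtained from such a graph by iterated melon insertions on the edges of the rungs. The two decorated edges of a rung are its *strands*.

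With $r$ rungs and $q$ inserted melons, we have $e=r+q$. The face running along both strands of a rung is its *rung face*.

Delete each rung with its end vertices and join the hanging edges of equal colour. We call the resulting components *pieces*. A piece $P$ is either a closed $3$-coloured graph on $2k_P$ ports, of some genus $g_P$, or a loop without vertices which carries two internal faces. For a loop we put $k_P=g_P=0$. In both cases $P$ has $k_P+2-2g_P$ faces.

Each rung joins a loop of colour $0$ to another piece. Pieces and rungs therefore form a connected graph, whose cycle rank we denote by $\eta$. There is one closed bubble of genus $g_P$ for each piece, and one sphere for each inserted melon. Hence there are $e+1-\eta$ closed bubbles. Each rung adds one face to those of the pieces and each melon adds three, so
$$|\mathcal F|=3e+k+2-2\eta-2\sum_Pg_P.$$
Lemma A.1 now gives
$$\eta+\sum_Pg_P\ge g.\tag{2.2}$$

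**Theorem 2.3 (Structure Theorem).** *An irreducible graph with connected boundary is a ladder graph or has an ordering with at least two defects.*

*Proof.* Repeatedly remove melons whose vertices lie on no open face. An ordering of the reduced graph lifts, with its defects, by placing each melon between the ends of its edge. We may therefore assume that there are no such melons.

*Case 1: some $0$-edge $\epsilon$ lies on at least two open faces.* Every bridge of $\mathcal G-\epsilon$ has colour $0$ and separates the ends of $\epsilon$. The $2$-edge-connected components of $\mathcal G-\epsilon$ thus form a chain. Let $K$ be one which contains a port. It is $2$-connected, as in §1.3.

Exactly two non-port vertices $x,y\in K$ have their $0$-edges outside $K$. Every cycle through either of these edges contains $\epsilon$, so each of $x,y$ lies on at least two open faces. Such a vertex is full only if its edges of colours $1,2,3$ are all incoming or all outgoing.

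By parity, $K$ contains two ports. Order $K$ from one to the other and extend by (O1). Then $x$ and $y$ are defects.

Outside Case 1, the open faces meet only at ports. Their union $\hat\gamma$ is a subdivision of $\gamma$ and is $2$-connected.

*Case 2: $\mathcal G-\hat\gamma$ has a component $Q$.* Its neighbours in $\hat\gamma$ are its *attachments*. There are at least two, and none is a port. An attachment is *single* or *double* according to its number of edges to $Q$.

Given an ordering of $\hat\gamma$, we can insert $Q$ in any gap with attachments on both sides. To do so, merge the earlier attachments into one vertex, merge the later ones into another, and apply (O1). Different components can be inserted independently.

In such an ordering, all open faces are monotone. Summing out-degree minus in-degree over the edges off $\hat\gamma$ shows that the number of unbalanced non-port vertices is even. The number of balanced vertices is then even as well, so it suffices to produce one. We do so in two situations.

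(a) *In some ordering of $\hat\gamma$, a single attachment $\tau$ is neither the first nor the last attachment.* Insert $Q$ just before or just after $\tau$. The two in-degrees of $\tau$ differ by one and lie in $\{1,2,3\}$, so one of them is $2$.

(b) *In some ordering of $\hat\gamma$, the first attachment $\tau$ is such that $Q\cup\{\tau\}$ contains a cycle.* Form $K$ from $Q\cup\{\tau\}$ by merging the other attachments into a vertex $t'$. Choose a smallest set $A$ with $\tau\in A\subset Q\cup\{\tau\}$ such that $A$ and $K-A$ are connected and $A$ contains a cycle.

Call $x\in A-\tau$ *removable* if $A-x$ is connected and $x$ has degree at most three in $A$. One exists: contract $K-A$, order the result from $\tau$ to the contracted vertex, and take the last vertex of $A$. For removable $x$, minimality makes $A-x$ a tree. In particular, $A$ has no leaf other than possibly $\tau$.

If some removable vertex has degree two in $A$, then (O2) makes it balanced. Otherwise take a removable $x$ of degree three. Then $A$ consists of three internally disjoint paths from $x$ to a vertex $z$, together with a possibly trivial path from one of their vertices, $u$, to $\tau$. An interior vertex of the three paths other than $u$ would be removable of degree two, so there is none. Their lengths are therefore $(1,1,2)$ or $(1,1,1)$. The first contradicts bipartiteness. In the second, $z\neq\tau$ because $\tau$ has at most two edges to $Q$. Thus $x,z$ form a melon in $Q$, which was excluded.

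One of (a) and (b) always holds. If both fail, then $Q$ is a tree and the first attachment is always single. By reversal, so is the last, and all others are double. Hence there are exactly two single attachments. A tree of $4$-valent vertices has at least four attaching edges, so there is also a double attachment.

The attachment nearest to either end of an open face can be made first, by starting the ordering along that face. It is therefore single. It follows that the open face containing a double attachment contains both single ones, and that no other open face has an attachment. If this face has colours $0i$, then no edge of colour $0$ or $i$ leaves $Q$. Thus $Q$ contains a cycle, a contradiction.

*Case 3: all vertices lie on $\hat\gamma$.* The other edges form disjoint even cycles covering the non-port vertices. If all have length two, we have a ladder graph.

Otherwise take one of length at least four. By Menger's theorem, two disjoint paths lead from ports to it. Order along the first path, then along both arcs of the cycle, then back along the second path, and extend by (O1). At least two vertices of the cycle have one incoming and one outgoing cycle edge. Their other two edges lie on an open face, so they are defects. ∎

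**Corollary 2.4.** *A graph is conical if and only if all its irreducible components are ladder graphs with $\eta=0$, and at most one of all their pieces has positive genus.*

*Proof.* The first and last vertices of a closed bubble are full, and a full vertex plays this role for at most one bubble. By (2.1), a component with two defects has at most $e_a$ closed bubbles. A ladder component has $e_a+1-\eta_a$. Now use (1.4). ∎

## 3 Bounds at Sharp Cutoff

### 3.1 Vertex Operators

We need slightly more general amplitudes. Write the holonomy of an edge $vw$ of colour $i$ as $h_{v,i}h_{w,i}^{-1}$, and base each $H_f$ at the midpoint of an edge. A *weight* for $f$ is a function
$$\kappa_f(x)=\sum_{j\in S_f}d_j\operatorname{tr}\big(C_{f,j}\rho_j(x)\big),\qquad \|C_{f,j}\|\le1,\quad S_f\subset\{0,\tfrac12,\dots,N+\tfrac12\}.$$
For a fixed polynomial $\Phi$ in the entries of the $h_{v,i}$, put
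$$Z[\Phi;\kappa]=\int\mathrm dh\;\Phi\prod_{f\in\mathcal F}\kappa_f(H_f),\qquad \sigma_f=\sum_{j\in S_f}d_j^2.$$
All bounds below are uniform in the weights. By linearity we may assume $\Phi=\prod\phi_{v,i}(h_{v,i})$. The amplitude then factorizes over irreducible components, up to a constant.

On each edge, integration against $\phi_{v,i}$ annihilates all isotypic components of $\bigotimes_fV_{j_f}$ above a fixed spin. There are at most three factors, so spin $l$ has multiplicity at most $2l+1$. This gives a *selection rule*:

- Each spin on an edge is at most the sum of the others plus a constant.
- At fixed spins, each vertex tensor has bounded rank on each of its edges.

**Lemma 3.1.** *For any ordering of an irreducible graph,*
$$|Z[\Phi;\kappa]|\le C\prod_{f\in\mathcal F}\max_{j\in S_f}d_j^{1-m_f}\prod_{v\text{ full}}\ \min_{f\text{ extremal at }v}\sigma_f^{1/2}.$$

*Proof.* Each internal face carries the space $\bigoplus_{j\in S_f}V_j$, or its dual, along its edges. At a vertex, its corner holonomy is $x=h_{v,i}^{-1}h_{v,i'}$.

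Define an operator $T_v$ from the incoming to the outgoing edges as follows. A face passing through acts by the unitary $\bigoplus_j\rho_j(x)$. An extremal face creates or annihilates the vector $\bigoplus_j\sqrt{d_j}\,\rho_j(x)$. Finally, integrate against $\prod_i\phi_{v,i}$. The amplitude is the ordered product of the $T_v$, with $d_j^{1-m_f}C_{f,j}$ inserted once on each face.

By the Peter–Weyl theorem, pairing a vector $\xi$ with $\bigoplus_j\sqrt{d_j}\,\rho_j(x)$ gives a function of $x$ with $L^2$ norm at most $\|\xi\|$. Its supremum is at most $\sigma_f^{1/2}\|\xi\|$. Any two distinct corner holonomies at $v$ are independent and Haar distributed.

Apply Cauchy–Schwarz to a matrix element of $T_v$, separating the incoming vector from the outgoing one. On each side, use the $L^2$ bound for up to two extremal faces, and the supremum bound for a third if there is one. This gives
$$\|T_v\|\le\begin{cases}C\min_f\sigma_f^{1/2}&\text{if $v$ is full,}\\ C&\text{otherwise.}\end{cases}\tag{3.1}$$
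Multiplying the norms proves the claim. ∎

For $\Phi=1$ and $\kappa_f=\delta^N$, the bounds (3.1) are those of [8, 9]. The factors $d_j^{1-m_f}$ will detect the genus.

### 3.2 Graphs with Two Defects

Call $X\subset\mathcal F$ *saturated* if no edge lies on exactly one face of $X$. Let $a(X)$ count the full vertices whose three extremal faces belong to $X$, and put
$$\deg X=\tfrac32a(X)-\sum_{f\in X}(m_f-1).$$

**Lemma 3.2.** *If $g\ge2$ and the ordering has at least two defects, then $\deg X\le3e-\frac32$ for every saturated $X$.*

*Proof.* By (2.1), $a(X)\le2e$, and the claim is immediate unless equality holds. Assume that it does. Then there are exactly two defects, and $X$ contains the extremal faces of every full vertex.

Each edge at a port lies on exactly two internal faces. By saturation, $X$ contains all or none of the three internal faces at a port. Call the port *empty* in the second case. We show that no port is empty.

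Let $u$ be the first empty port. It is not $s$, so it has an incoming edge, say of colour $1$. Follow the faces $12$ and $13$ backwards from this edge to local minima $v_2,v_3<u$. These faces are not in $X$, so $v_2$ and $v_3$ are neither full nor ports. They are distinct, since otherwise the edges $1,2,3$ would all be outgoing there and the vertex would be full. Hence both defects precede $u$. By symmetry, both follow the last empty port, which is impossible.

An internal face outside $X$ can therefore be extremal only at the two defects, and so has $m_f=1$. Now count extrema of internal faces. Each full vertex has three. Each of the other $2k-2$ ports has one. Each defect has at least one, since two of its edges $1,2,3$ point the same way. Thus $\sum_{f\in\mathcal F}m_f\ge3e+k$, and Lemma A.1 gives
$$\sum_{f\in X}(m_f-1)=\sum_{f\in\mathcal F}(m_f-1)\ge2g-2\ge2.$$
Hence $\deg X\le3e-2$. ∎

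**Proposition 3.3.** *An irreducible graph which is not a ladder graph satisfies $|Z[\Phi;\kappa]|\le CD^e$. If $g\geq2$, it satisfies $|Z[\Phi;\kappa]|\le CD^eN^{-1}$.*

*Proof.* Choose the ordering given by Theorem 2.3. The first bound follows from (2.1) and Lemma 3.1.

For the second, we use a multiscale decomposition in the spirit of [11], with scales attached to faces. Split each $S_f$ into blocks $2^{n_f}\le d_j<2^{n_f+1}$, where $0\le n_f\le M$ and $2^M\asymp N$. Put $X_n=\{f:n_f\ge n\}$. Lemma 3.1 bounds each choice of blocks by
$$C\prod_{n=1}^M2^{\deg X_n}.$$

Suppose that this choice contributes and that $X_n$ is not saturated. Then some edge lies on exactly one $f\in X_n$. The selection rule gives $n\le n_f\le n+C$. This happens for boundedly many $n$, and Lemma 3.2 applies to all others. Summing over blocks yields
$$|Z[\Phi;\kappa]|\le C(\log N)^{|\mathcal F|}N^{3e-3/2}\le C'D^eN^{-1}.\qquad∎$$

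### 3.3 Amplitudes of Ladder Graphs

**Proposition 3.4.** *For a ladder graph,*
$$|Z[\Phi;\kappa]|\le CD^q\prod_P\zeta_{g_P}=CD^{e+1-\eta}\prod_P\frac{\zeta_{g_P}}D.$$
*If $S_f\subset\{N,N+\frac12\}$ for some face $f$, the bound improves by a factor $N^{-1}$.*

*Proof.* Fix the spins of the faces of the pieces and of the rung faces. By the selection rule, all spins on $P$ lie within a constant of one of them, $a_P$.

Order each strand from one end to the other. By (3.1), a strand with $q'$ melons, summed over its own faces, is an operator of norm at most $CD^{q'}$.

At a port or an end of a rung, take two faces $f,f'$ of complementary colours, counting an open face as spin $0$. Regard the edges of $f$ as incoming and those of $f'$ as outgoing. By (3.1), the vertex tensor without the factors $\sqrt{d_j}$ has operator norm at most $C(d_{j_f}d_{j_{f'}})^{-1/2}$. Its ranks are bounded, so its Hilbert–Schmidt norm obeys the same estimate. This gives $Cd_{a_P}^{-1/2}$ at a port of $P$, and $C(d_ad_b)^{-1/2}$ at each end of a rung joining pieces of spins $a,b$.

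A tensor contraction is bounded by the product of the Hilbert–Schmidt norms at the vertices and the operator norms on the edges. Including the dimension of each face, the term with fixed spins is at most
$$CD^q\prod_Pd_{a_P}^{2-2g_P}\prod_{\text{rungs}}\frac{d_c}{d_ad_b},\tag{3.2}$$
where $c$ is the spin of the rung face. The selection rule allows $O(\min(d_a,d_b))$ values of $c$, each with $d_c=O(\max(d_a,d_b))$. Each rung factor thus sums to $O(1)$. Summing over the $a_P$ proves the first claim.

For the improvement, there are three cases.

1. If $f$ belongs to a piece $P$, then $\zeta_{g_P}$ is replaced by $O(N^{2-2g_P})=O(\zeta_{g_P}/N)$.
2. If $f$ lies inside a strand, then (3.1) improves from $O(N^{3/2})$ to $O(N)$ at its first and last vertices.
3. If $f$ is a rung face, let $b$ be the spin of the adjacent loop of colour $0$. Sum first over the other rung faces. Since $|b-N|\le a+C$, the sum over $b$ is at most $C\sum_bd_b^2N/(d_ad_b)=O(N^2)$, in place of $D$. ∎

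## 4 Conical Graphs and Factorization

### 4.1 The Trivial Boundary State

**Lemma 4.1.** *A conical graph satisfies $C^{-1}D^e\zeta_g\le Z_{\mathcal G}[1]\le D^e\zeta_g$. If $g\ge1$, the contribution in which its piece of genus $g$ has spin $j$ lies in $[0,D^ed_j^{2-2g}]$.*

*Proof.* We treat each irreducible component separately. For $\Phi=1$, all faces of a piece have the same spin. A bare rung contributes
$$\frac{d_c}{d_ad_b}\int\chi_a\chi_b\chi_c,$$
which is non-negative and sums to $1$ over all $c$.

A strand acts by a scalar, since trivalent intertwiners are unique. For a melon on an edge of spins $j_1,j_2,j_3$, this scalar is
$$\sum_{j_4,j_5,j_6\le N}d_{j_4}d_{j_5}d_{j_6}\begin{Bmatrix}j_1&j_2&j_3\\j_4&j_5&j_6\end{Bmatrix}^2M_1M_2M_3,$$
where $M_1,M_2,M_3$ are the scalars of the insertions on its three edges. All terms are non-negative. By orthogonality, the unrestricted sum of $d_{j_5}d_{j_6}\{6j\}^2$ over $j_5,j_6$ equals $d_{j_4}$. Dropping the cutoffs on all $j_5$, $j_6$ and $c$ gives the upper bounds.

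For the lower bound, restrict every $a_P$ and every $j_4$ to at most $N/(q+2)$. The triangle inequalities then keep all other spins at most $N$, so their sums are unrestricted. What remains is $D^q\prod_P\zeta_{g_P}$ evaluated at the cutoff $N/(q+2)$. ∎

### 4.2 Approximate Homotopy Invariance

**Lemma 4.2.** *Let $\mathcal G$ be conical, and let $\Phi$ be a polynomial in the holonomies of finitely many paths. Obtain $\Phi'$ by replacing these with paths homotopic to them in $\mathcal C$, with fixed ends. If $\kappa_f=\delta^N$ on every face crossed by the homotopies, then*
$$|Z[\Phi;\kappa]-Z[\Phi';\kappa]|\le CD^e\zeta_g/N.$$

*Proof.* Crossing $f$ inserts a conjugate of $H_f^{\pm1}$ into a holonomy. Hence $\Phi-\Phi'$ is a finite sum of polynomials multiplied by factors $u(H_f)$, where $u(x)$ is a matrix entry of $x-\mathbb 1$.

The Fourier coefficients of $u\delta^N$ are
$$C_j=\int u(x)\delta^N(x)\rho_j(x)^{-1}\mathrm dx.$$
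The entries of $u\rho_j^{-1}$ contain only the spins $j$ and $j\pm\frac12$. Thus $C_j=0$ for $j\ge N+1$. For $j\le N-\frac12$, the function $\delta^N$ acts as an exact delta function, and $C_j=0$ because $u(\mathbb 1)=0$.

For any unitary representation $\pi$, the operator $\int\delta^N\pi$ is an orthogonal projection. Taking $\pi=\rho_{1/2}\otimes\bar\rho_j$ and $\pi=\bar\rho_j$ gives $\|C_j\|\le2$. Thus $u\delta^N/2$ is a weight supported on $\{N,N+\frac12\}$. Corollary 2.4 and Proposition 3.4 finish the proof. ∎

### 4.3 The Boundary Theory

Define a probability measure $\mu_g$ on $\operatorname{Hom}(\pi_1\Sigma,\mathrm{SU}(2))/\mathrm{SU}(2)$ as follows.

- For $g=0$, it is the point mass.
- For $g=1$, it is the image of Haar measure on pairs of diagonal matrices.
- For $g\ge2$, it is the normalized Atiyah–Bott–Goldman symplectic volume [12].

These measures are invariant under automorphisms of $\pi_1\Sigma$. They describe two-dimensional BF theory [13].

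Put $R=\prod_{a=1}^g[x_a,y_a]$ and $K_t=\sum_jd_j\exp(-tj(j+1))\chi_j$. We use the following theorem of Forman [14] and Sengupta [15]. For $g\ge2$, the probability measures proportional to $K_t(R)\,\mathrm dx\,\mathrm dy$ converge to $\mu_g$ as $t\to0$, when tested on continuous conjugation-invariant functions.

**Theorem 4.3 (Factorization).** *For a conical graph,*
$$\frac{Z_{\mathcal G}[\psi]}{Z_{\mathcal G}[1]}\longrightarrow\int\psi\,\mathrm d\mu_g\qquad(N\to\infty).$$
*For $g\le1$, the error is $O(N^{-1})$.*

*Proof.* Spin network functions are polynomials in traces of loop holonomies. By $\operatorname{tr}A\operatorname{tr}B=\operatorname{tr}AB+\operatorname{tr}AB^{-1}$, they are linear combinations of single traces. We may thus take $\psi=\operatorname{tr}H_\alpha$ for a loop $\alpha$. By Lemmas 4.1 and 4.2, deforming $\alpha$ in $\mathcal C$ changes the ratio by $O(N^{-1})$. For $g=0$, Lemma 1.2 lets us contract $\alpha$, which proves the claim.

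Let $g\ge1$, and let $P$ be the piece of genus $g$. Since $\eta=0$, each rung at $P$, together with everything beyond it, forms a separate branch. The faces of $P$ meet this branch only along two paths, one in each strand, with holonomies $u,u'$. Integrate the branch at fixed $u,u'$. By gauge invariance, its own faces give a central function of $u'u^{-1}$, which we write as $w=\sum_jd_j\hat w(j)\chi_j$.

What remains is a lattice gauge theory on the surface $\beta$. It has weight $\delta^N$ on each face of $P$, and weight $w$ on a bigon at each rung.

Choose a spanning tree of the dual graph of this cell decomposition. By Lemma 1.2, we can deform $\alpha$ onto the edges not crossed by the tree. Integrating the crossed edges by character orthogonality merges all faces into one. Gauge fixing and a choice of standard generators, as in [13], give
$$Z_{\mathcal G}[\psi]=D^e\sum_{j}c_N(j)I_j+O(D^e\zeta_g/N),\qquad Z_{\mathcal G}[1]=D^e\sum_jc_N(j)d_j^{2-2g},\tag{4.1}$$
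where
$$I_j=d_j\int\chi_j(R)\operatorname{tr}\alpha(x,y)\,\mathrm dx\,\mathrm dy.$$
For $j\le N$, the number $D^ec_N(j)$ is the product of all the $\hat w(j)$ and of the factors $Z[1]$ of the other irreducible components. For $j>N$, we set $c_N(j)=0$. Lemma 4.1 gives $0\le c_N(j)\le1$.

If $g=1$, choose the generators so that $\alpha$ can be deformed to $x^n$. Then
$$I_j=\int\chi_j(x)^2\operatorname{tr}x^n\,\mathrm dx=2\delta_{n,0}-\delta_{|n|,2d_j}.$$
Since $\int\operatorname{tr}x^n\,\mathrm d\mu_1=2\delta_{n,0}$ and $\sum_jc_N(j)\asymp N$, the claim follows.

If $g\ge2$, then $I_j$ is an amplitude of the smallest matching graph with all face spins equal to $j$. Hence $|I_j|\le Cd_j^{2-2g}$ by (3.2). Put $J_j=I_j-d_j^{2-2g}\int\psi\,\mathrm d\mu_g$. The series $\sum_jJ_j$ converges absolutely, and the theorem of Forman and Sengupta shows that its sum is zero.

For fixed $j\le N$, the number $D^ec_N(j)$ is itself a weighted amplitude. It has weight $1$ on the faces of $P$, weight $\delta^N$ on all others, and observable $\prod\chi_j(u'u^{-1})/d_j$, with one factor per rung at $P$. Each loop $u'u^{-1}$ contracts across the rung face and the faces inside the strands. Lemma 4.2 therefore gives $c_N(j)-c_N(0)\to0$. By dominated convergence,
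$$\sum_jc_N(j)J_j=\sum_j\big(c_N(j)-c_N(0)\big)J_j\longrightarrow0.$$
Together with (4.1) and Lemma 4.1, this proves the claim. ∎

## 5 Leading Order for an Arbitrary Connected Boundary

**Theorem 5.1 (Dominance of the Cone).** *Let $\gamma$ be connected, of genus $g$ and with $2k$ vertices, and let $\psi$ be a fixed spin network function on it. Let $\mathcal G$ be any connected Feynman graph with boundary $\gamma$.*

1. *If $\mathcal G$ roots back to the smallest matching graph, then*
$$\mathcal A_{\mathcal G}[\psi]=(\lambda\bar\lambda)^{k+e}\,\frac{\zeta_g}{D^k}\,a_{\mathcal G}(N)\Big(\int\psi\,\mathrm d\mu_g+o(1)\Big),$$
*where $a_{\mathcal G}(N)\in[C^{-1},1]$ is independent of $\psi$. For $g\le1$, the error is $O(N^{-1})$.*
2. *Otherwise,*
$$|\mathcal A_{\mathcal G}[\psi]|\le C(\lambda\bar\lambda)^{k+e}\,\frac{\zeta_g}{D^k}\cdot\begin{cases}N^{-3},&g=0,\\N^{-1},&g\ge1.\end{cases}$$

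*Proof.* Part 1 combines Lemma 1.2, Lemma 4.1 and Theorem 4.3.

For part 2, multiply the bounds of Propositions 3.3 and 3.4 over the irreducible components. By (1.4), this gives $|Z_{\mathcal G}[\psi]|\le CD^{e+1}N^{-L}$, where the integer $L$ is the sum of:

- $3$ for each non-ladder component of boundary genus at most one;
- $4$ for each non-ladder component of boundary genus at least two;
- $3\eta+\sum_P\ell(g_P)$ for each ladder component.

By (1.1), we need $L\ge3$ for $g\le1$ and $L\ge4$ for $g\ge2$.

By Corollary 2.4, there is a non-ladder component, a ladder component with $\eta\ge1$, or a pair of pieces of positive genus. The last case gives $L\ge4$, and the first two give $L\ge3$. If $L=3$, the only contribution comes from one non-ladder component of genus at most one, or from one term $\eta=1$. In either case, (1.4) and (2.2) force $g\le1$. ∎

Summing the finitely many graphs at each order of (1.3) gives the following.

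**Corollary 5.2.** *As formal power series in $\lambda\bar\lambda$, coefficient by coefficient,*
$$\lim_{N\to\infty}\frac{\langle\mathcal Z|\psi\rangle}{\langle\mathcal Z|1\rangle}=\int\psi\,\mathrm d\mu_g.$$
*For $g=0$, the limit is the spin network evaluation, and every leading graph represents the $3$-ball. For $g\ge1$, every leading graph has exactly one singular vertex, and all manifolds are subleading.*

**Remarks 5.3.** The exponents in Theorem 5.1(2) are optimal for $g\le2$, as is the error term for the sphere.

(a) Take a cycle of four double edges, with alternating colours $01$ and $23$, and cut one $0$-edge. The resulting graph has $e=1$ and $Z[1]=D$. Attaching it to a leg of a smallest matching graph gives a contribution of relative size $D^{-1}\asymp N^{-3}$.

(b) The eight-vertex solid torus of [7, §4.3] has $e=1$, one spherical $123$-bubble and no internal face containing colour $0$. Thus $Z[1]=D$, and its relative size is $1/\zeta_1=1/(2N+1)$.

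(c) Join two toroidal smallest matching graphs by a bridge. The result has $g=2$, $e=1$ and $Z[1]=\zeta_1^2$. Its relative size is $\zeta_1^2/(D\zeta_2)\asymp N^{-1}$.

(d) For the smallest matching graph with $k=1$ and $\psi=\operatorname{tr}(h_1h_2^{-1})$,
$$\frac{Z[\psi]}{Z[1]}=\frac1D\int(\delta^N)^2\chi_{1/2}=2\cdot\frac{4N}{4N+3}.$$
With the sharp cutoff, the factorization of [7] therefore holds only asymptotically.

## 6 Conclusion and Outlook

The coloured Boulatov model selects the cone over a connected boundary, and this cone induces two-dimensional BF theory on it. The dominance of the ball and the spin network evaluation found in [7] are the genus zero case. In that case neither needs a restriction on singularities at leading order. In positive genus, the choice of which boundary cycles become contractible in the bulk affects only subleading terms.

Our statements hold at each order in the coupling, and we make no claim about summing the series (1.3). We have also not obtained a rate in Theorem 4.3 for $g\ge2$, or the optimal gap for $g\ge3$. Disconnected boundaries require a further argument, since Theorem 2.3 uses the connectedness of $\gamma$.

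## A The Number of Internal Faces

The following bound says that the Gurau degree is at least $2g$. It is proved in [7] when each bubble has at most one boundary component. The general case follows from the pinched jacket argument of [11, 16], which we include for completeness.

**Lemma A.1.** $|\mathcal F|\le3e+k+2-2g$.

*Proof.* For $\{i,i',i''\}=\{1,2,3\}$, give the amputated graph the cyclic order $(0,i',i,i'')$ at black vertices and the opposite order at white ones. The faces of this ribbon graph are the internal faces of colours $0i'$, $i'i$, $ii''$ and $i''0$, together with one face for each $i'i''$-face of $\gamma$.

Contracting a $0$-edge produces the cyclic order $(i',i,i'',i'',i,i')$, in which equal colours can be joined without crossings. Doing this at all $0$-edges embeds the ribbon graph $\gamma$ in the same surface. That surface therefore has genus at least $g$.

Sum Euler's formula over the three choices of $i$. Each internal face occurs twice and each face of $\gamma$ once, so
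$$-3(k+2e)+2|\mathcal F|+(k+2-2g)\le3(2-2g).$$
This is the claimed bound. ∎

## References

[1] D. V. Boulatov, "A model of three-dimensional lattice gravity," *Mod. Phys. Lett. A* 7 (1992) 1629–1646.

[2] R. Gurau, "Colored group field theory," *Commun. Math. Phys.* 304 (2011) 69–93.

[3] R. Gurau, "The 1/N expansion of colored tensor models," *Ann. Henri Poincaré* 12 (2011) 829–847.

[4] S. Carrozza and D. Oriti, "Bounding bubbles: the vertex representation of 3d group field theory and the suppression of pseudo-manifolds," arXiv:1104.5158.

[5] V. Bonzom and M. Smerlak, "Bubble divergences: sorting out topology from cell structure," arXiv:1103.3961.

[6] A. Baratin, S. Carrozza, D. Oriti, J. Ryan and M. Smerlak, "Melonic phase transition in group field theory," arXiv:1307.5026.

[7] C. Goeller, D. Oriti and G. Schmid, "Transition amplitudes in 3D quantum gravity: boundaries and holography in the coloured Boulatov model," *Ann. Henri Poincaré* 24 (2023) 3601–3684. Section numbers refer to arXiv:2209.09159.

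[8] J. Magnen, K. Noui, V. Rivasseau and M. Smerlak, "Scaling behaviour of three-dimensional group field theory," arXiv:0906.5477.

[9] J. Ben Geloun, J. Magnen and V. Rivasseau, "Bosonic colored group field theory," *Eur. Phys. J. C* 70 (2010) 1119–1130.

[10] A. Lempel, S. Even and I. Cederbaum, "An algorithm for planarity testing of graphs," in *Theory of Graphs (Rome, 1966)*, Gordon and Breach, 1967, 215–232.

[11] J. Ben Geloun and V. Rivasseau, "A renormalizable 4-dimensional tensor field theory," *Commun. Math. Phys.* 318 (2013) 69–109.

[12] W. M. Goldman, "The symplectic nature of fundamental groups of surfaces," *Adv. Math.* 54 (1984) 200–225.

[13] E. Witten, "On quantum gauge theories in two dimensions," *Commun. Math. Phys.* 141 (1991) 153–209.

[14] R. Forman, "Small volume limits of 2-d Yang–Mills," *Commun. Math. Phys.* 151 (1993) 39–52.

[15] A. N. Sengupta, "The volume measure for flat connections as limit of the Yang–Mills measure," *J. Geom. Phys.* 47 (2003) 398–426.

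[16] D. Ousmane Samary and F. Vignes-Tourneret, "Just renormalizable TGFT's on $U(1)^d$ with gauge invariance," arXiv:1211.2618.
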